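# Decoherence and the Efficacy of von Neumann's Process I

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stapp showed, in a noiseless three-state model, that posing a quantum question can change the probability of an action although the answers obey the Born rule. It has since been disputed whether this effect survives decoherence. I determine its greatest possible size when the environment dephases the system without driving it. The system starts uniformly distributed over a "rest" subspace and is to be moved, by $n$ questions alone, into an "action" subspace of the same arbitrarily large dimension. Between questions, at most a fraction $\eta$ of the coherence between the subspaces survives. Put $D=\sqrt{1-\eta^2}$. The least failure probability is asymptotically $\pi^2/(4n)$ for $1\ll n\ll 1/D$, then $D$ for $1/D\ll n\ll 1/D^2$, and finally $\sqrt{2/(\pi n)}$ for $n\gg1/D^2$. Thus any fixed amount of decoherence is eventually as harmful as complete decoherence, yet complete decoherence still permits almost certain success. If instead the initial and target states are single pure states, the success probability has the exact ceiling $1/(1+D)$, in every dimension and for any number of questions.

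## 1. Introduction.

When von Neumann (1932) codified quantum mechanics, he gave it two laws of change. One is the Schrödinger evolution. The other, Process I, acts when a question is put to a system, and the theory does not say which question is put.

Stapp (1999) located the causal role of consciousness in this freedom. His argument rests on a calculation in section 13 of that paper. In a model with three states, one question raises the population of the state that feeds a motor action from $(3/4-1/\sqrt2)y$ to $3y/4$, where $y$ is its initial population. This shows that an effect exists. It does not show how large the effect can be, or what remains of it in a large system monitored by its surroundings. Those are the problems treated here.

Section 2 reviews earlier work. Section 3 defines the model and states the main theorem. Section 4 gives a sequence of questions that is unaffected by dephasing. Section 5 finds the ceiling for single states. Section 6 bounds what any sequence of questions can do, and section 7 shows that the bounds are attained. Section 8 discusses the bearing of the results on Stapp's proposal. The longest estimate is proved in appendix A.

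## 2. The Dispute over Decoherence.

Without noise the problem is well understood. Slowly changing questions drag a state with them (von Neumann, 1932; Aharonov and Vardi, 1980). Pechen, Il'in, Shuang and Rabitz (2006) proved that $n$ questions can invert a two-level system with maximal probability

$$\tfrac12\Big[1+\cos^{n+1}\frac{\pi}{n+1}\Big].\tag{1}$$

Wang, Gao, Tang and Shuang (2015) argued that further levels do not help when the initial and target states are pure. Lewalle, Zhang and Whaley (2024) optimized the schedule for continuous monitoring.

Tegmark (2000), however, estimated neural decoherence times at $10^{-13}$ to $10^{-20}$ seconds. Stapp (2000) replied that the Zeno effect acts on mixtures as well as on pure states, and so is not weakened. Georgiev (2015) concluded the opposite from simulations and from the fact that Process I cannot lower entropy. He found that beyond the decoherence time the probability of holding a chosen state, not itself a pointer state, falls to one half or less.

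A separate line of work concerns countercurrent exchange. Two bodies divided into many parts can nearly exchange temperatures through pairwise equilibrations (Mishchenko and Pshenichka, 2017). Czartowski, de Oliveira Junior and Korzekwa (2023) used this scheme to swap quantum populations with the help of a thermal memory. Fritz and Rivera (2025) proved it optimal among sequences of pairwise equilibrations of a given set of parts.

The schedule of section 4 is this known scheme, recast as a sequence of Yes/No questions. The contributions of the present paper are the ceiling of section 5 and the sharp lower bounds under decoherence. These bounds limit only the number of questions, and they allow any dimension, arbitrary noncommuting projectors, and partial coherence.

## 3. The Two Processes.

Let $\mathcal H=\mathcal H_0\oplus\mathcal H_1$ be finite-dimensional, with the summands representing rest and action. Let $\Pi_0,\Pi_1$ be their projectors, and put $Z=\Pi_0-\Pi_1$.

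A *question* is a complete family of mutually orthogonal projectors $P_j$. Averaged over the answers with their Born weights, it changes the state $S$ to

$$M(S)=\sum_jP_jSP_j .$$

The constructions below use only Yes/No questions. The bounds allow any number of answers.

Between questions the state undergoes an evolution $\Lambda(S)=\sum_\mu K_\mu SK_\mu^\dagger$. For $0\le\eta\le1$, call it *$\eta$-admissible* if the following hold.

1. $\sum_\mu K_\mu^\dagger K_\mu=\sum_\mu K_\mu K_\mu^\dagger=1$.
2. Every $K_\mu$ commutes with $Z$.
3. $\|\Lambda(X)\|\le\eta\|X\|$ in Hilbert–Schmidt norm whenever $ZXZ=-X$.

By the first condition the environment removes no entropy. By the second, the action has probability zero if no question is posed, so the whole effect is due to Process I. The third expresses decoherence. The basic example is

$$\Lambda_\eta(S)=\tfrac{1+\eta}{2}S+\tfrac{1-\eta}{2}ZSZ .$$

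I write $D=\sqrt{1-\eta^2}$. This is the which-way distinguishability complementary to the visibility $\eta$ (Englert, 1996).

A *protocol* applies $\Lambda_1,M_1,\dots,\Lambda_n,M_n,\Lambda_{n+1}$ in that order, with $n\ge1$. The questions do not depend on earlier answers. They may be trivial.

Except in Theorem 3, both subspaces have dimension $m$ and the initial state is $\Pi_0/m$. Equal dimensions ensure that entropy does not favor the action: complete randomization gives only one half. The *failure probability* $\varepsilon$ is the final probability of $\mathcal H_0$. Let $\varepsilon_*(n,\eta)$ be its infimum over all $m$, all questions, and all $\eta$-admissible evolutions.

**Theorem 1.** *For all $n$ and $\eta$, $\varepsilon_*(n,\eta)\le\sqrt{2/(\pi n)}$. As $n\to\infty$, with $\eta$ allowed to depend on $n$,*

$$\varepsilon_*(n,\eta)=(1+o(1))\times
\begin{cases}
\pi^2/(4n)&\text{if } nD\to0,\\[2pt]
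D&\text{if } nD\to\infty\text{ and } nD^2\to0,\\[2pt]
\sqrt{2/(\pi n)}&\text{if } nD^2\to\infty .
\end{cases}$$

*The same holds if every evolution is required to be $\Lambda_\eta$ and every question to be Yes/No.*

For dephasing at rate $\gamma$ and questions a time $\tau$ apart, $\eta=e^{-\gamma\tau}$. The third case is then the one in which the total time $n\tau$ greatly exceeds the decoherence time $1/\gamma$. It is the case at issue in the dispute.

## 4. Efficacy without Coherence.

Choose orthonormal bases $|0,i\rangle$ and $|1,j\rangle$, $1\le i,j\le m$, of the two subspaces. For $1\le k\le2m-1$, let $V_k$ exchange $|0,i\rangle$ with $|1,j\rangle$ whenever $i+j=k+1$, and fix the other basis vectors. Let the $k$th question have projectors $(1\pm V_k)/2$, so that

$$M_k(S)=\tfrac12(S+V_kSV_k).\tag{2}$$

**Proposition 2.** *Under any pure dephasing in this basis, including $\Lambda_\eta$, these $2m-1$ questions have failure probability $\binom{2m}{m}4^{-m}$.*

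*Proof.* Pure dephasing is generated by joint unitaries $\sum_x|x\rangle\langle x|\otimes U_x$ on the system and an initially uncorrelated environment, where $x$ runs over the basis. These unitaries and the maps (2) preserve the form $\sum_x|x\rangle\langle x|\otimes\sigma_x$ of the joint state. The unitaries do not change the populations $\operatorname{Tr}\sigma_x$. So the environment has no effect on the populations, even if it has memory, and (2) acts on them as a fair coin toss.

Say that the system is at $(i,j)$ if it occupies one of $|0,i\rangle,|1,j\rangle$ when these are paired. It moves next to $(i,j+1)$ or $(i+1,j)$, with equal probabilities. It starts at $(i,1)$ with $i$ uniform, and it fails if the second coordinate exceeds $m$ before the first does.

The probability that exactly $t$ steps of the first coordinate precede the $m$th step of the second is $w_t=\binom{m-1+t}{t}2^{-m-t}$. Failure means $t\le m-i$. Since $(m-t)w_t=2(t+1)w_{t+1}-2tw_t$,

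$$\varepsilon=\frac1m\sum_{t=0}^{m-1}(m-t)w_t=2w_m=\binom{2m}{m}4^{-m}.\qquad\blacksquare$$

Take $m=\lceil n/2\rceil$. Wallis's inequality $\binom{2m}{m}4^{-m}\le(\pi m)^{-1/2}$ gives the first assertion of Theorem 1.

## 5. The Ceiling for a Single State.

The preceding construction uses the multiplicity of states within each subspace. A single target state behaves differently.

**Theorem 3.** *Let $\mathcal H_0,\mathcal H_1$ have any finite dimensions, and let the system start in a pure state in $\mathcal H_0$. After any protocol with $\eta$-admissible evolutions, the probability $p$ of a specified pure state in $\mathcal H_1$ satisfies*

$$p\le\frac1{1+D}.$$

*A two-level system with evolution $\Lambda_\eta$ comes arbitrarily close to this value.*

*Proof.* Suppose first that $0<\eta<1$. Assign to each unit vector $v$ an angle $\alpha\in[0,\pi]$ by writing $v=\cos(\alpha/2)u_0+\sin(\alpha/2)u_1$, with unit vectors $u_i\in\mathcal H_i$. Let $v'$ have angle $\beta$ and components $u_i'$.

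Each $\Lambda(|u_i\rangle\langle u_i|)$ is a state supported in $\mathcal H_i$. Condition 3 gives $|\langle u_0'|\Lambda(|u_0\rangle\langle u_1|)|u_1'\rangle|\le\eta$. Expanding both vectors therefore gives

$$2\langle v'|\Lambda(|v\rangle\langle v|)|v'\rangle-1\le\Gamma(\alpha,\beta):=\cos\alpha\cos\beta+\eta\sin\alpha\sin\beta.\tag{3}$$

Let $S_k$ be the state after $k$ questions, and write its largest eigenvalue as $(1+r_k)/2$. We may assume $p>1/2$. Positive maps that fix the identity cannot raise the largest eigenvalue, so every $r_k$ is positive.

For $1\le k\le n$, $S_k$ commutes with the projectors of the $k$th question. Choose a top eigenvector $v_k$ in the range of one of them. Let $v_0$ be the initial vector, $v_{n+1}$ the target, and $r_{n+1}=2p-1$. Then, for $0\le k\le n$,

$$r_{k+1}=\langle v_{k+1}|\Lambda_{k+1}(2S_k-1)|v_{k+1}\rangle .$$

The other eigenvalues of $S_k$ are at most $(1-r_k)/2$, so $2S_k-1\le r_k(2|v_k\rangle\langle v_k|-1)$. If $\alpha_k$ is the angle of $v_k$, (3) now yields

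$$r_{k+1}\le r_k\,\Gamma(\alpha_k,\alpha_{k+1}),\qquad r_0=1,\quad\alpha_0=0,\quad\alpha_{n+1}=\pi.\tag{4}$$

To bound the product, define $\kappa>0$ by $\cosh\kappa=1/\eta$, so that $\tanh\kappa=D$. Substitute $\cot\alpha=-\eta\sinh x$ and $\cot\beta=-\eta\sinh y$. Since $1+\eta^2\sinh^2x=\eta^2\cosh(x+\kappa)\cosh(x-\kappa)$,

$$\Gamma(\alpha,\beta)=\frac{\sinh x\sinh y+\cosh\kappa}{\sqrt{\cosh(x+\kappa)\cosh(x-\kappa)\cosh(y+\kappa)\cosh(y-\kappa)}} .$$

The numerator equals

$$\cosh(x+\kappa)\cosh(y-\kappa)-\cosh\kappa\,[\cosh(y-x-\kappa)-1].$$

Hence

$$\Gamma(\alpha,\beta)\le\frac{W(\beta)}{W(\alpha)},\qquad W(\alpha):=\sqrt{\frac{\cosh(x-\kappa)}{\cosh(x+\kappa)}},\tag{5}$$

with equality when $y=x+\kappa$. The function $W$ decreases from $W(0)=e^{\kappa}$ to $W(\pi)=e^{-\kappa}$, and (5) extends to the endpoints by continuity. So (4) telescopes:

$$2p-1\le e^{-2\kappa}=\frac{1-D}{1+D}.$$

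This is the asserted bound.

For the converse, take a two-level system and pose questions along Bloch directions with polar angles $\alpha_k$ on one meridian. The map $\Lambda_\eta$ multiplies the transverse Bloch component by $\eta$, and a question projects the Bloch vector onto its own direction. Thus

$$2p-1=\prod_{k=0}^n\Gamma(\alpha_k,\alpha_{k+1}).\tag{6}$$

Choose

$$\cot\alpha_k=-\eta\sinh\!\big[\kappa\big(k-\tfrac{n+1}2\big)\big],\qquad1\le k\le n.\tag{7}$$

The interior factors give equality in (5). As $n\to\infty$, $\alpha_1\to0$ and $\alpha_n\to\pi$, so the product tends to $e^{-2\kappa}$.

For $\eta=0$ the bound follows by letting $\eta\downarrow0$, and one question with $\alpha_1=\pi/2$ attains it. For $\eta=1$ the bound is trivial and (1) approaches it. $\blacksquare$

## 6. Limits on Efficacy.

I return to the initial state $\Pi_0/m$ and the target subspace $\mathcal H_1$.

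**Theorem 4.** *Every protocol with $\eta$-admissible evolutions satisfies*

$$\varepsilon\ge\tfrac12\Big[1-\cos^{n+1}\frac\pi{n+1}\Big].\tag{8}$$

*If $D>0$ it also satisfies*

$$1/\varepsilon\le3\sqrt n+1/D+13.\tag{9}$$

*Moreover, for each $\delta>0$ there are $C_\delta,n_\delta$, depending only on $\delta$, such that for $D>0$ and $n\ge n_\delta$,*

$$1/\varepsilon\le(1+\delta)\sqrt{\pi n/2}+C_\delta/D.\tag{10}$$

The idea is that a successful protocol can lose very little purity, while every transfer of probability costs some. I first record these losses.

Write $\operatorname{tr}=\operatorname{Tr}/(2m)$ and $\|X\|^2=\operatorname{tr}X^\dagger X$. Multiply the states by $m$, setting

$$F_0=\Pi_0,\qquad G_k=\Lambda_k(F_{k-1}),\qquad F_k=M_k(G_k).$$

All these operators lie between $0$ and $1$. Admissibility gives $\operatorname{tr}Z\Lambda(X)=\operatorname{tr}ZX$, so the last evolution may be ignored, and

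$$\varepsilon=\operatorname{tr}[\Pi_0F_n+\Pi_1(1-F_n)]\ge\operatorname{tr}\min(F_n,1-F_n).\tag{11}$$

For any Hermitian $F$ and $G=\Lambda(F)$, put $Y_\mu=K_\mu F-GK_\mu$. Direct multiplication gives

$$\sum_\mu Y_\mu K_\mu^\dagger=0,\qquad N:=\sum_\mu Y_\mu Y_\mu^\dagger=\sum_\mu Y_\mu FK_\mu^\dagger=\Lambda(F^2)-G^2.\tag{12}$$

In particular $\Lambda$ is a contraction on the Euclidean space of Hermitian operators. Each $M_k$ is an orthogonal projection on that space. The losses

$$e_k=\|F_{k-1}\|^2-\|G_k\|^2,\qquad d_k=\|G_k\|^2-\|F_k\|^2=\|G_k-F_k\|^2$$

are therefore nonnegative. They are the successive increments of $\operatorname{tr}q(\cdot)$, where $q(u)=u(1-u)$. By (11),

$$\sum_k(d_k+e_k)\le\varepsilon,\qquad\operatorname{tr}q(G_k)\le\operatorname{tr}q(F_k)\le\varepsilon.\tag{13}$$

Each $\Lambda_k$ preserves the orthogonal splitting of an operator into the parts commuting and anticommuting with $Z$. Denote the latter part by $X^\perp$. Condition 3 gives $e_k\ge D^2\|F_{k-1}^\perp\|^2$, whence

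$$\|[G_k,Z]\|=2\|G_k^\perp\|\le2\sqrt{e_k}/D.\tag{14}$$

*Proof of (8).* This extends the geometric argument of Pechen et al. The vector $2F_k-1$ starts at the unit vector $Z$, and its final inner product with $-Z$ is $1-2\varepsilon$.

Each $\Lambda_k$ is a contraction that fixes $Z$ and preserves its orthogonal complement. It is thus a convex combination of orthogonal maps fixing $Z$. By multilinearity it suffices to bound the final inner product when every $\Lambda_k$ is replaced by such a map. These maps change neither the length of the vector nor its angle to $Z$.

Assume the final inner product is positive, since otherwise there is nothing to prove. The $k$th projection turns the vector through an angle $\theta_k<\pi/2$ and multiplies its length by $\cos\theta_k$. Let $\theta_{n+1}<\pi/2$ be the final angle to $-Z$. Then $\sum\theta_k\ge\pi$. As $\ln\cos$ is concave and decreasing, $\prod\cos\theta_k\le\cos^{n+1}(\pi/(n+1))$. $\blacksquare$

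*Proof of (9).* Let $\psi(u)=3u^2-2u^3$ and $J(X)=\operatorname{tr}Z\psi(X)$. Then $J(F_0)=1/2$. Since $\psi(u)\le9u/8$ and $1-\psi(u)=\psi(1-u)$, (11) gives $J(F_n)\le-1/2+9\varepsilon/8$.

Consider an evolution step, with $F=F_{k-1}$ and $G=G_k$. From (12),

$$\Lambda_k(F^3)-G^3=GN+NG+\sum_\mu Y_\mu FY_\mu^\dagger,\qquad\operatorname{tr}N=e_k .$$

The last sum lies between $0$ and $N$. Hence $|J(F_{k-1})-J(G_k)|\le3e_k+2\cdot3e_k=9e_k$.

For a question step put $\Delta=F_k-G$. The part of $J(G+\Delta)-J(G)$ linear in $\Delta$ is

$$\operatorname{tr}\Delta\big(3Zq(G)+3q(G)Z+[G,[G,Z]]\big).$$

By (13), $\|q(G)\|^2\le\varepsilon/4$. Since the spectrum of $G$ lies in $[0,1]$, $\|[G,[G,Z]]\|\le\|[G,Z]\|$. The remaining part is

$$\operatorname{tr}Z\big(3\Delta^2-2G\Delta^2-2\Delta G\Delta-2\Delta^2G-2\Delta^3\big),$$

which has modulus at most $11d_k$, because $-1\le\Delta\le1$. With (14),

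$$|J(F_k)-J(G_k)|\le3\sqrt{\varepsilon d_k}+2\sqrt{d_ke_k}/D+11d_k .$$

Sum over all steps, using $\sum\sqrt{d_k}\le\sqrt{n\varepsilon}$ and $2\sqrt{d_ke_k}\le d_k+e_k$. The result is

$$1-9\varepsilon/8\le\varepsilon\,(3\sqrt n+1/D+11),$$

which implies (9). $\blacksquare$

Inequality (10) is proved in appendix A.

## 7. The Three Regimes.

I now complete the proof of Theorem 1. The first two cases use the two-level formula (6), with $p=1-\varepsilon$, together with

$$\Gamma(\alpha,\beta)\ge1-\tfrac12(\alpha-\beta)^2-D^2\sin\alpha\sin\beta\tag{15}$$

and the inequality $\prod(1-t_k)\ge1-\sum t_k$ for $t_k\in[0,1]$.

*The case $nD\to0$.* For large $n$, equally spaced angles give

$$\varepsilon\le\frac{\pi^2}{4(n+1)}+\frac{(n+1)D^2}2=(1+o(1))\frac{\pi^2}{4n}.$$

This matches (8).

*The case $nD\to\infty$, $nD^2\to0$.* Here $D\to0$ and $\kappa\sim D$. Let $\nu=\lceil1/D\rceil$, and use the schedule (7) for $n-2\nu$ questions. Its extreme angles are $\omega$ and $\pi-\omega$, where $\omega\to0$ because $\kappa(n-2\nu)\to\infty$. Its interior factors multiply to $W(\pi-\omega)/W(\omega)\ge e^{-2\kappa}$.

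Join $0$ to $\omega$, and $\pi-\omega$ to $\pi$, by $\nu$ equal steps each. This uses at most $n$ questions in all. By (15), each end contributes a factor of at least

$$1-\omega^2\Big(\frac1{2\nu}+\nu D^2\Big)=1-o(D).$$

Thus $\varepsilon\le D+o(D)$. This matches (9).

*The case $nD^2\to\infty$.* Now $1/D=o(\sqrt n)$. Since $\delta$ is arbitrary, (10) matches the bound $\sqrt{2/(\pi n)}$ of section 4. $\blacksquare$

## 8. What Has Been Established?

Stapp's central dynamical claim survives complete dephasing. Sixty-four Yes/No questions, fixed in advance and answered according to the Born rule, can raise the probability of an action from zero to more than $0.9$. No coherence need last from one question to the next.

This is consistent with Georgiev's entropy theorem. The entropy does rise, but by at most $-\varepsilon\ln\varepsilon-(1-\varepsilon)\ln(1-\varepsilon)$, which tends to zero. A threshold of one half does hold for transfer between single states under complete decoherence, by Theorem 3. It fails when rest and action each comprise many states.

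Decoherence nevertheless weakens the effect. Without it, reaching a small failure probability $\varepsilon$ takes about $\pi^2/(4\varepsilon)$ questions. With any fixed $\eta<1$ it takes about $2/(\pi\varepsilon^2)$, and no enlargement of the system or change of questions improves that constant.

These are theorems about the model of section 3, which excludes feedback from the answers and environments that cool the system or drive the transition. The constructions also assume that the environment does not mix populations within a subspace. Any effective question must fail to commute with $Z$. I have not shown that a brain can pose such questions, or that they occur among the electromagnetic projectors Stapp proposed. The results apply equally when an apparatus poses them.

## Appendix A. The Constant $\sqrt{2/\pi}$.

To prove (10), I replace the functions $q$ and $\psi$ of section 6 by functions that change as the protocol proceeds. The spectral expansions below are those used in the standard proof of Klein's inequality. The use of a concave potential built from the Gaussian quantile is in the spirit of Bobkov (1997).

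**Lemma A1.** *If $|\psi''|\le2C$ on $[0,1]$, then*

$$|\operatorname{tr}Z\psi(F_{k-1})-\operatorname{tr}Z\psi(G_k)|\le3Ce_k/D .$$

*Proof.* Write $F=F_{k-1}$ and $G=G_k$. Take matrix elements between an eigenvector of $G$ with eigenvalue $a$ on the left, and one of $F$ with eigenvalue $b$ on the right. The element of $Y_\mu$ is $b-a$ times that of $K_\mu$. Taylor's theorem gives

$$K_\mu\psi(F)-\psi(G)K_\mu=\psi'(G)Y_\mu+R_\mu F-GR_\mu,$$

where each element of $R_\mu$ is at most $C$ times that of $Y_\mu$ in modulus.

Multiply by $Z$ on the left and $K_\mu^\dagger$ on the right, sum, and take the trace. By (12) the $\psi'$ term vanishes, leaving

$$\operatorname{tr}Z\psi(F)-\operatorname{tr}Z\psi(G)=\sum_\mu\operatorname{tr}R_\mu\big(Y_\mu^\dagger Z+K_\mu^\dagger[G,Z]\big).$$

Now $\sum\|Y_\mu\|^2=e_k$ and $\sum\|K_\mu^\dagger X\|^2=\|X\|^2$. By Cauchy–Schwarz the modulus is at most $C\sqrt{e_k}\,(\sqrt{e_k}+\|[G,Z]\|)$. Apply (14). $\blacksquare$

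**Lemma A2.** *Let $h$ be concave and continuously differentiable on $[0,1]$, and put $B(a,b)=h(a)+h'(a)(b-a)-h(b)$. Suppose that $A\ge0$ and, for all $a,b\in[0,1]$,*

$$|\psi(b)-\psi(a)|\le A(a)\sqrt{B(a,b)}+C(b-a)^2.\tag{A1}$$

*Then*

$$|\operatorname{tr}Z\psi(G_k)-\operatorname{tr}Z\psi(F_k)|\le\|A(F_k)\|\sqrt{\operatorname{tr}h(F_k)-\operatorname{tr}h(G_k)}+C\big(d_k+2\sqrt{d_ke_k}/D\big).$$

*Proof.* Let $E_a$ and $E'_b$ be the spectral projectors of $F=F_k$ and $G=G_k$. For real $f$ put $T[f]=\sum_{a,b}f(a,b)E_aE_b'$. Then

$$\|T[f]\|^2=\sum_{a,b}f(a,b)^2\operatorname{tr}E_aE_b'=\operatorname{tr}T[f^2],$$

and the weights $\operatorname{tr}E_aE_b'$ are nonnegative. The operator $h'(F)$ commutes with the projectors of the question, so $\operatorname{tr}h'(F)(G-F)=0$. Hence $\operatorname{tr}T[B]=\operatorname{tr}h(F)-\operatorname{tr}h(G)$.

Write $\psi(b)-\psi(a)$ as the right side of (A1) times a function $\vartheta(a,b)$ with $|\vartheta|\le1$. Then

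$$\psi(G)-\psi(F)=A(F)\,T[\vartheta\sqrt B]+C(RG-FR),\qquad R=T[\vartheta\cdot(b-a)],$$

and $\|R\|\le\sqrt{d_k}$. Multiply by $Z$ and take the trace. Cauchy–Schwarz bounds the first term as stated. The second is

$$C\operatorname{tr}R\big([G,Z]+Z(G-F)\big),$$

and (14) completes the estimate. $\blacksquare$

**The potential.** Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For $0<s<1$ put $c=\sqrt{s/(1-s)}$ and

$$h_s(u)=\int_0^u\big[1-2\Phi\big(c\,\Phi^{-1}(v)\big)\big]\,dv .$$

This function is concave and continuously differentiable on $[0,1]$. It vanishes at both ends and has $|h_s'|\le1$, so $0\le h_s(u)\le\min(u,1-u)$.

Put $x=\Phi^{-1}(u)$. Using $1+c^2=1/(1-s)$ and $2(dc/ds)/(1+c^2)=c/s$, one finds

$$-\tfrac12h_s''(u)=\frac{c\,\varphi(cx)}{\varphi(x)},\qquad\partial_sh_s(u)=\frac cs\,\varphi(cx)\varphi(x).$$

The geometric mean of these two positive quantities is $g_s(u)=\varphi(cx)/\sqrt{1-s}$. Its integral does not depend on $s$:

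$$\int_0^1g_s(u)\,du=\frac1{\sqrt{1-s}}\int_{-\infty}^{\infty}\varphi(cx)\varphi(x)\,dx=\frac1{\sqrt{2\pi}}.\tag{A2}$$

This identity is the source of the constant.

**The cutoff.** Fix $0<\rho<1/4$, restrict $s$ to $[\rho,1-\rho]$, and put $L=\sqrt{2\pi}/(1-\rho)$. The functions $g_s$ are uniformly bounded. By (A2) there is a smooth $\chi$, with $0\le\chi\le1$ and compact support in $(0,1)$, such that $I_s:=\int_0^1\chi g_s\ge1/L$ for all these $s$. Define

$$\psi_s(u)=\frac1{I_s}\int_0^u\chi g_s,\qquad A_s=L\chi\sqrt{\partial_sh_s}.$$

Then $0\le\psi_s'\le A_s\sqrt{-h_s''/2}$.

The function $\psi_s(u)$ is jointly smooth. It equals $0$ near $u=0$ and $1$ near $u=1$, on neighborhoods independent of $s$. So for a constant $C$ depending only on $\rho$,

$$|\psi_s''|\le2C,\qquad|\partial_s\psi_s|\le Cq,\qquad\psi_s(u)\le Cu,\qquad1-\psi_s(u)\le C(1-u).\tag{A3}$$

After enlarging $C$, (A1) holds for $\psi_s,h_s,A_s$, uniformly in $s$. To see this, let $2\ell$ be the distance from the support of $\chi$ to $\{0,1\}$. There are three cases.

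- If $a$ is outside the support, then $\psi_s'(a)=0$ and Taylor's theorem suffices.
- If $|b-a|\ge\ell$, the left side of (A1) is at most $1\le(b-a)^2/\ell^2$.
- Otherwise $a$ and $b$ lie in a fixed compact subinterval of $(0,1)$, where $-h_s''$ is smooth and bounded away from zero. There $\sqrt{B(a,b)}=\sqrt{-h_s''(a)/2}\,|b-a|+O((b-a)^2)$ uniformly, and (A1) follows from Taylor's theorem and the bound on $\psi_s'$.

Now set $s_k=\rho+(1-2\rho)(k-1)/n$ for $1\le k\le n+1$, and write $h_k,\psi_k,A_k$ for the functions at $s_k$. On the support of $\chi$, $\partial_sh_s$ is uniformly continuous in $(s,u)$ and bounded away from zero. Elsewhere $A_k=0$. So for $n$ larger than a number depending only on $\rho$,

$$A_k^2\le Qn\,(h_{k+1}-h_k)\quad\text{on }[0,1],\qquad Q=\frac{L^2(1+\rho)}{1-2\rho}.\tag{A4}$$

**The summation.** Define the nonnegative numbers

$$\xi_k=\operatorname{tr}h_k(F_k)-\operatorname{tr}h_k(G_k),\qquad\zeta_k=\operatorname{tr}h_{k+1}(F_k)-\operatorname{tr}h_k(F_k).$$

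By condition 1, the eigenvalues of $G_k$ are a doubly stochastic transform of those of $F_{k-1}$. Concavity gives $\operatorname{tr}h_k(G_k)\ge\operatorname{tr}h_k(F_{k-1})$. Telescoping, and using $h_1(F_0)=0$ and (11),

$$\sum_k(\xi_k+\zeta_k)\le\operatorname{tr}h_{n+1}(F_n)\le\varepsilon.\tag{A5}$$

The quantity $\operatorname{tr}Z\psi_{k+1}(F_k)$ equals $1/2$ at $k=0$. At $k=n$ it is at most $-1/2+C\varepsilon$, by (A3) and (11). Its change in round $k$ has three parts.

- The evolution contributes at most $3Ce_k/D$, by Lemma A1.
- The question contributes at most $\sqrt{Qn\,\xi_k\zeta_k}+C(d_k+2\sqrt{d_ke_k}/D)$, by Lemma A2 and (A4).
- Replacing $\psi_k$ by $\psi_{k+1}$ contributes at most $C\varepsilon/n$, by (A3) and (13).

Sum over $k$, using $\sqrt{\xi_k\zeta_k}\le(\xi_k+\zeta_k)/2$, (A5) and (13):

$$1-C\varepsilon\le\tfrac12\sqrt{Qn}\;\varepsilon+4C\varepsilon/D+C\varepsilon .$$

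Hence $1/\varepsilon\le\tfrac12\sqrt{Qn}+6C/D$. As $\rho\to0$, $Q\to2\pi$. Choosing $\rho$ so that $Q\le2\pi(1+\delta)^2$ proves (10). $\blacksquare$
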